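# A short proof that phase-space covers give frames of eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dörfler and Romero proved that the leading eigenfunctions of the localization operators of an admissible cover of the time-frequency plane, weighted by their eigenvalues, form a frame. We prove this in half a page from Moyal's identity and the spectral theorem. The proof gives explicit frame bounds and works for every square-integrable window. We also give direct proofs of the versions for weighted modulation spaces, for unweighted eigenfunctions, and for locally compact groups.

## 1. Introduction

### Setting

For $z=(x,\xi)\in\mathbb R^{2d}$ let $\pi(z)f(t)=e^{2\pi i\xi t}f(t-x)$. We write $\|\cdot\|$ for the $L^2$ norm, $B_r(z)$ for an open ball, and $B_r=B_r(0)$. Moyal's identity [G1, §3.2] states that
$$\int_{\mathbb R^{2d}}|\langle f,\pi(z)\psi\rangle|^2\,dz=\|f\|^2\|\psi\|^2,\qquad f,\psi\in L^2(\mathbb R^d).\tag{1}$$

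Fix a window $\varphi\in L^2(\mathbb R^d)$ with $\|\varphi\|=1$. Put $\varphi_z=\pi(z)\varphi$ and $Vf(z)=\langle f,\varphi_z\rangle$. The *localization operator* with bounded integrable symbol $\eta\ge0$ is
$$H_\eta f=\int\eta(z)\,Vf(z)\,\varphi_z\,dz .$$
We write $H_\Omega$ when $\eta=1_\Omega$.

Summing $\langle H_\eta f,f\rangle=\int\eta|Vf|^2$ over an orthonormal basis shows that the positive operator $H_\eta$ has trace $\|\eta\|_1$. So it has orthonormal eigenfunctions $\phi_k$ and eigenvalues $\lambda_1\ge\lambda_2\ge\dots\ge0$ with
$$\int\eta|Vf|^2=\sum_k\lambda_k|\langle f,\phi_k\rangle|^2,\qquad \sum_k\lambda_k=\|\eta\|_1,\qquad \lambda_1\le\|\eta\|_\infty .\tag{2}$$
Since $k\lambda_k\le\|\eta\|_1$,
$$N\ge\|\eta\|_1/\varepsilon\quad\Longrightarrow\quad\lambda_k\le\varepsilon\ \text{ for all }k>N.\tag{3}$$

A set $\Gamma\subset\mathbb R^{2d}$ is *relatively separated* if $\rho_r=\sup_z\#(\Gamma\cap B_r(z))$ is finite for one, and hence every, $r>0$. An *admissible cover* is a cover of $\mathbb R^{2d}$ by measurable sets $\Omega_\gamma\subset B_R(\gamma)$, $\gamma\in\Gamma$, where $R$ is fixed and $\Gamma$ is relatively separated.

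**Theorem 1.** *Let $\{\Omega_\gamma\}$ be an admissible cover, and let $\lambda_k^\gamma,\phi_k^\gamma$ be the eigenvalues and eigenfunctions of $H_{\Omega_\gamma}$. Let $\mu_j$ be the eigenvalues of $H_{B_{2R}}$, and choose $\varepsilon>0$ with*
$$\sum_j\min(\varepsilon,\mu_j)\le\frac{|B_R|}{4\rho_R}.\tag{4}$$
*If $N_\gamma\ge|\Omega_\gamma|/\varepsilon$ for all $\gamma$, then*
$$\frac\varepsilon2\|f\|^2\le\sum_{\gamma\in\Gamma}\sum_{k=1}^{N_\gamma}|\langle f,\lambda_k^\gamma\phi_k^\gamma\rangle|^2\le\rho_R\|f\|^2,\qquad f\in L^2(\mathbb R^d).$$

Such an $\varepsilon$ exists by dominated convergence, because $\sum_j\mu_j<\infty$. With $\alpha=1/\varepsilon$, Theorem 1 contains the main theorem of Dörfler and Romero [DR, Theorem 1.1].

### Previous results

For translates of one symbol along a lattice, frames of eigenfunctions were obtained by Dörfler, Feichtinger and Gröchenig [DFG] and by Dörfler and Gröchenig [DG]. Their methods depend on the lattice. The theorem for irregular covers is due to [DR], and its proof has three stages.

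1. Romero's almost-orthogonality theorem [R] is extended to "well-spread" families of operators. It rests on an approximation theorem for vector-valued analysis and synthesis maps in Wiener amalgam spaces.
2. That theorem is applied twice, to the localization operators and to their squares.
3. The two resulting norm equivalences are compared in order to discard the small eigenvalues.

For modulation spaces, [DR] also uses the spectral invariance of weighted Sjöstrand classes of pseudodifferential operators [Sj, G2]. Later papers such as [DV, Sk] quote the result from [DR]. I know of no other proof for irregular covers.

### What is new

The proof of Theorem 1, in Section 2, replaces all three stages. It compares the small eigenvalues of every $H_{\Omega_\gamma}$ with translates of one fixed operator, and then averages. It also gives more than [DR, Theorem 1.1]:

- The window is any unit vector in $L^2$. In [DR] it is a Schwartz function or, in the general version, belongs to $M^1$.
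- The constants are explicit. They depend on the cover only through $R$ and $\rho_R$.

Sections 3–5 are not needed for Theorem 1. They give new proofs of its variants [DR, Theorems 5.5, 5.10 and 6.1] in full generality. We use no result of [DR] or [R], and no form of Wiener's lemma.

Thresholding the eigenvalues and counting them by the trace, as in (3), is taken from [DR]. Integrating the translates of an operator by means of (1) is a basic device of Werner's quantum harmonic analysis [W]. The majorant in Section 3 is a variant of Peetre's maximal function [P]. Splitting into near and far parts, as in Sections 3 and 5, is standard and also occurs in [R].

## 2. Proof of Theorem 1

Every point lies in at least one and at most $\rho_R$ of the sets $\Omega_\gamma$. So (1) and (2) give
$$\|f\|^2\le\sum_{\gamma}\sum_k\lambda_k^\gamma|\langle f,\phi_k^\gamma\rangle|^2\le\rho_R\|f\|^2.\tag{5}$$
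The upper frame bound follows, since $\lambda_k^\gamma\le1$.

For the lower bound, consider the contribution of the small eigenvalues,
$$t_\gamma(f)=\sum_{k:\ \lambda_k^\gamma\le\varepsilon}\lambda_k^\gamma|\langle f,\phi_k^\gamma\rangle|^2 .$$
Let $\psi_j$ be the eigenfunctions of $H_{B_{2R}}$ and fix $z\in B_R(\gamma)$. Then $\Omega_\gamma\subset B_{2R}(z)$. Since $|Vh(z+y)|=|V(\pi(z)^*h)(y)|$, every $h\in L^2$ satisfies the two bounds
$$t_\gamma(h)\le\varepsilon\|h\|^2,\qquad t_\gamma(h)\le\int_{B_{2R}(z)}|Vh|^2=\sum_j\mu_j|\langle h,\pi(z)\psi_j\rangle|^2 .$$

Let $f_1$ be the orthogonal projection of $f$ onto the span of $\{\pi(z)\psi_j:\mu_j>\varepsilon\}$. Apply the first bound to $f_1$ and the second to $f-f_1$:
$$t_\gamma(f)\le2t_\gamma(f_1)+2t_\gamma(f-f_1)\le2\sum_j\min(\varepsilon,\mu_j)\,|\langle f,\pi(z)\psi_j\rangle|^2 .$$

Average over $z\in B_R(\gamma)$ and sum over $\gamma$. Each $z$ lies in at most $\rho_R$ of these balls, so (1) and (4) give
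$$\sum_\gamma t_\gamma(f)\le\frac{2\rho_R}{|B_R|}\sum_j\min(\varepsilon,\mu_j)\,\|f\|^2\le\frac12\|f\|^2 .$$

Hence the terms of (5) with $\lambda_k^\gamma>\varepsilon$ add up to at least $\frac12\|f\|^2$. For these terms, $k\le N_\gamma$ by (3), and $(\lambda_k^\gamma)^2\ge\varepsilon\lambda_k^\gamma$. This proves the lower bound. ∎

## 3. Weighted modulation spaces

Let $w\ge 1$ be a continuous, even, submultiplicative weight on $\mathbb R^{2d}$ of at most polynomial growth. Let $v>0$ be a weight with $v(x+y)\le C_v\,w(x)v(y)$. For a function $u$ on $\mathbb R^{2d}$, or a sequence $u$ on $\Gamma$, write $\|u\|_{p,v}=\|uv\|_p$. Minkowski's inequality gives
$$\|u*k\|_{p,v}\le C_v\|k\|_{1,w}\|u\|_{p,v}.\tag{6}$$

For $u\ge0$ put $u^\#(x)=\sup_{B_1(x)}u$. After a change on a null set, membership in the amalgam space $W(L^\infty,L^1_w)$ means that $u^\#\in L^1_w$.

Assume now that $\varphi\in M^1_w$, and give the modulation space $M^p_v$ the norm $\|Vf\|_{p,v}$. The function $K=|V\varphi|$ is even, and $|\langle\varphi_y,\varphi_x\rangle|=K(x-y)$. We use three textbook facts [G1, Chapter 11 and Proposition 12.1.11]:

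- $K^\#\in L^1_w$.
- $M^p_v\subset M^\infty_{1/w}=(M^1_w)^*$.
- The reproducing formula $Vf(x)=\int Vf(y)\langle\varphi_y,\varphi_x\rangle\,dy$ holds for $f\in M^\infty_{1/w}$.

**Theorem 2** ([DR, Theorem 5.5]). *Let $\Gamma$ be relatively separated. Suppose that*
$$0\le\eta_\gamma\le g(\cdot-\gamma),\qquad g^\#\in L^1_w,\qquad\sum_\gamma\eta_\gamma\ge a>0\ \text{ a.e.}$$
*Let $\lambda_k^\gamma,\phi_k^\gamma$ be the eigenvalues and eigenfunctions of $H_\gamma=H_{\eta_\gamma}$. There is $\alpha>0$, depending on $v$ only through $C_v$, with the following property. If $N_\gamma\ge\alpha\|\eta_\gamma\|_1$ and $\sup_\gamma N_\gamma<\infty$, then for all $1\le p\le\infty$*
$$\|f\|_{M^p_v}\asymp\Big(\sum_\gamma\sum_{k=1}^{N_\gamma}|\langle f,\lambda_k^\gamma\phi_k^\gamma\rangle|^p\,v(\gamma)^p\Big)^{1/p},\qquad f\in M^p_v,$$
*with the usual modification for $p=\infty$.*

**Proof.** Define seminorms on $M^\infty_{1/w}$ by
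$$b_\gamma(f)=\Big(\sum_{k\le N_\gamma}|\langle f,\lambda_k^\gamma\phi_k^\gamma\rangle|^2\Big)^{1/2},\qquad q_\gamma(f)=\int\eta_\gamma|Vf| .$$
Since $N_\gamma$ is bounded, it suffices to prove $\|f\|_{M^p_v}\asymp\|b(f)\|_{p,v}$.

The integral defining $H_\gamma f$ converges absolutely in $L^2$ when $f\in M^\infty_{1/w}$, and in $M^1_w$ when $f\in L^2$. So $\langle f,\lambda_k^\gamma\phi_k^\gamma\rangle$ is defined and equals $\langle H_\gamma f,\phi_k^\gamma\rangle$. With $G=g*K\in L^1_w$, we therefore have
$$b_\gamma(f)\le\|H_\gamma f\|\le q_\gamma(f),\qquad q_\gamma(\varphi_z)\le G(z-\gamma).\tag{7}$$

*Step 1: the upper bound.* For $u\ge0$, average $u(z-\gamma)\le u^\#(z-y)$ over $y\in B_1(\gamma)$ and sum over $\gamma$. This gives
$$\sum_\gamma u(z-\gamma)\le\frac{\rho_1}{|B_1|}\int u^\#.\tag{8}$$
Thus the kernel $(gw)(z-\gamma)$ has bounded sums in $\gamma$, as well as bounded integrals in $z$. Also,
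$$v(\gamma)q_\gamma(f)\le C_v\int(gw)(z-\gamma)\,v(z)|Vf(z)|\,dz .$$
By Schur's test,
$$\|b(f)\|_{p,v}\le\|q(f)\|_{p,v}\lesssim\|f\|_{M^p_v}.\tag{9}$$

*Step 2: an estimate for one operator.* We claim that for each $\delta>0$ there are $\varepsilon,D>0$, independent of $\gamma$, such that $N_\gamma\ge\|\eta_\gamma\|_1/\varepsilon$ implies
$$q_\gamma(h)\le D\,b_\gamma(h)+\delta\|Vh\|_\infty,\qquad h\in L^2.\tag{10}$$

The function $\omega(t)=\int\min(t,G)$ tends to $0$ as $t\downarrow0$. Choose $\varepsilon$ with $\|g\|_1\,\omega(\varepsilon+\omega(\varepsilon))\le\delta^2$, and let $D=\|g\|_1/\varepsilon$. We may assume $\|Vh\|_\infty=1$. If $b_\gamma(h)\ge\varepsilon$, then $q_\gamma(h)\le\|g\|_1\le Db_\gamma(h)$. So suppose that $b_\gamma(h)<\varepsilon$.

Let $Q$ be the projection onto the orthogonal complement of $\phi^\gamma_1,\dots,\phi^\gamma_{N_\gamma}$. By (3) and (7),
$$\|QH_\gamma\varphi_z\|\le\min(\varepsilon,G(z-\gamma)).$$
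Since $h=\int Vh(z)\varphi_z\,dz$ weakly, it follows that
$$\|H_\gamma h\|\le b_\gamma(h)+\|QH_\gamma h\|\le\varepsilon+\omega(\varepsilon).$$
Now $|V(H_\gamma h)(z)|$ is at most $\|H_\gamma h\|$. It is also at most $(\eta_\gamma*K)(z)\le G(z-\gamma)$. By Cauchy–Schwarz, and because $V$ is an isometry,
$$q_\gamma(h)^2\le\|g\|_1\langle H_\gamma h,h\rangle\le\|g\|_1\int|V(H_\gamma h)|\le\|g\|_1\,\omega(\varepsilon+\omega(\varepsilon))\le\delta^2 .$$
This proves (10).

*Step 3: localization.* Fix $f\in M^p_v$ and write $F=|Vf|$, $q_\gamma=q_\gamma(f)$ and $b_\gamma=b_\gamma(f)$. For $L\ge1$ let
$$h=\int_{B_L(\gamma)}Vf(z)\varphi_z\,dz\in L^2 .$$
The reproducing formula and (7) give
$$\|Vh\|_\infty\le\|K\|_1\sup_{B_L(\gamma)}F,\qquad b_\gamma(f-h)\le q_\gamma(f-h)\le\int_{|y|\ge L}F(\gamma+y)G(y)\,dy .$$
By (10) and the triangle inequality,
$$q_\gamma\le Db_\gamma+\delta\|K\|_1\sup_{B_L(\gamma)}F+(D+1)\int_{|y|\ge L}F(\gamma+y)G(y)\,dy.\tag{11}$$

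*Step 4: a majorant for $F$.* Call a function $u\ge0$ *slow* if $u(x)\le e^{|x-y|/L}u(y)$ for all $x,y$. Sums of slow functions are slow, and so are their convolutions with nonnegative functions. For a sequence $c\ge0$ on $\Gamma$, the least slow function whose value at each $\gamma$ is at least $c_\gamma$ is
$$c^*(x)=\sup_\gamma c_\gamma e^{-|x-\gamma|/L}.$$
Use $v(x)\le C_vw(x-\gamma)v(\gamma)$ and, for $p<\infty$, bound the supremum of $p$-th powers by their sum. This gives
$$\|c^*\|_{p,v}\le C_v\big\|we^{-|\cdot|/L}\big\|_p\,\|c\|_{p,v}.\tag{12}$$
In particular $\|q^*\|_{p,v}<\infty$, by (9).

By (8) applied to $g1_{\{|z|\ge r\}}$, there is an $r$ such that $\sum_{\gamma:\,|z-\gamma|<r}\eta_\gamma(z)\ge a/2$ a.e. Since $L\ge1$,
$$\frac a2\int_{B_1(x)}F\le\sum_{\gamma:\,|x-\gamma|<r+1}q_\gamma\le\rho_{r+1}e^{r+1}q^*(x).$$
Moreover $F\le F*K\le|B_1|^{-1}F*1_{B_1}*K^\#$. Together with (6), this yields
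$$F\le U:=C_0\,q^**K^\#,\qquad\|U\|_{p,v}\le C_1\|q^*\|_{p,v}.\tag{13}$$
The constants $C_0$ and $C_1=C_0C_v\|K^\#\|_{1,w}$ do not depend on $\delta$, $L$, $p$ or $f$.

*Step 5: absorption.* The function $U$ is slow, so $\sup_{B_L(\gamma)}F\le eU(\gamma)$. By (11), the slow function
$$Db^*+e\delta\|K\|_1U+(D+1)\int_{|y|\ge L}U(\cdot+y)G(y)\,dy$$
is at least $q_\gamma$ at each $\gamma$. It therefore dominates $q^*$. Taking norms,
$$\|q^*\|_{p,v}\le D\|b^*\|_{p,v}+C_1\Big(e\delta\|K\|_1+(D+1)C_v\int_{|y|\ge L}Gw\Big)\|q^*\|_{p,v}.$$

First choose $\delta$ with $C_1e\delta\|K\|_1\le\frac14$. This fixes $D$ and $\alpha=1/\varepsilon$. Then choose $L$ with $C_1(D+1)C_v\int_{|y|\ge L}Gw\le\frac14$. We obtain $\|q^*\|_{p,v}\le2D\|b^*\|_{p,v}$. By (13) and (12),
$$\|f\|_{M^p_v}\le2C_1D\|b^*\|_{p,v}\lesssim\|b\|_{p,v}.\qquad∎$$

## 4. Unweighted eigenfunctions

**Corollary 3** (cf. [DR, Theorem 5.10]). *In Theorem 2, or in Theorem 1 with $\eta_\gamma=1_{\Omega_\gamma}$, suppose that $\eta_\gamma\ge c1_{B_r(\gamma)}$ for fixed $c,r>0$, and that $N=\sup_\gamma N_\gamma<\infty$. Then the norm equivalence also holds, with other constants, for $\phi_k^\gamma$ in place of $\lambda_k^\gamma\phi_k^\gamma$.*

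**Proof.** Since $Vf$ is continuous, the kernel of $H_{B_r}$ is the orthogonal complement of $\{\varphi_z:z\in B_r\}$. This set contains the functions $e^{2\pi ist_1}\varphi(t)$ with $|s|<r$. They are linearly independent, because a nontrivial exponential sum in $t_1$ has only isolated zeros. So $H_{B_r}$ has infinite rank.

The operator $H_{B_r(\gamma)}$ is unitarily equivalent to $H_{B_r}$. For $k\le N$, the min–max principle and (2) therefore give
$$0<c\,\lambda_N(H_{B_r})\le\lambda_k^\gamma\le\sup_{\gamma'}\|\eta_{\gamma'}\|_\infty<\infty .\qquad∎$$

## 5. Locally compact groups

Let $\mathcal G$ be a locally compact, $\sigma$-compact group with left Haar measure. Fix an open, symmetric, relatively compact neighbourhood $O$ of the identity. Put $u^\#(x)=\sup_{xO}u$ and $u^\vee(x)=u(x^{-1})$. We assume the following.

- $S\subset L^2(\mathcal G)$ is a closed subspace of continuous functions. Its orthogonal projection satisfies $|Pf(x)|\le\int|f(y)|K(y^{-1}x)\,dy$ for all $x$, where $K\ge0$ is bounded and $K,K^\vee\in L^1$.
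- $\Gamma\subset\mathcal G$ satisfies $\rho_A=\sup_x\#(\Gamma\cap xA)<\infty$ for every relatively compact $A$.
- The symbols $\eta_\gamma$ are integrable, $\sum_\gamma\eta_\gamma\ge a>0$ a.e., and $0\le\eta_\gamma(x)\le u(x^{-1}\gamma)$ with $u^\#\in L^1$.

The hypotheses of [DR, Theorem 6.1] imply these, with $u=g^\vee$ for the envelope $g$ used there. The wavelet and Gabor multiplier theorems of [DR] are applications of that theorem.

**Theorem 4.** *The operators $H_\gamma f=P(\eta_\gamma f)$ on $S$ are positive and of trace class. Let $\lambda_k^\gamma,\phi_k^\gamma$ be their eigenvalues, in decreasing order, and their eigenfunctions. There is $\alpha>0$ such that $\{\lambda_k^\gamma\phi_k^\gamma:\gamma\in\Gamma,\ k\le N_\gamma\}$ is a frame of $S$ whenever $N_\gamma\ge\alpha\|\eta_\gamma\|_1$ for all $\gamma$.*

**Proof.** We have $\langle H_\gamma f,f\rangle=\int\eta_\gamma|f|^2$. Point evaluations on $S$ have squared norm at most $\kappa=\|K^\vee\|_2^2$. By Bessel's inequality, $\sum_k|e_k(x)|^2\le\kappa$ for every orthonormal family $(e_k)$ in $S$. Hence $\operatorname{tr}H_\gamma\le\kappa\|\eta_\gamma\|_1$.

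Averaging over $\gamma O$ as in (8) gives, for $h\ge0$,
$$\sum_\gamma h(x^{-1}\gamma)\le\frac{\rho_O}{|O|}\int h^\#.\tag{14}$$
So $\sum_\gamma\eta_\gamma\le B$ for some $B$. Consequently $\lambda_k^\gamma\le B$, and (5) holds with constants $a$ and $B$. This gives the upper frame bound $B^2$.

Define $t_\gamma$ as in Section 2, so that $t_\gamma(h)\le\varepsilon\|h\|^2$ and $t_\gamma(h)\le\int\eta_\gamma|h|^2$ for $h\in S$. Let $G=K*u$. Then
$$G^\#\le K*u^\#\in L^1,\qquad\int\eta_\gamma(x)K(y^{-1}x)\,dx\le G(y^{-1}\gamma).$$

For a compact symmetric set $A$, split $f\in S$ as $P(1_{\gamma A}f)+P(1_{(\gamma A)^c}f)$. Apply the first bound on $t_\gamma$ to the first part. Apply the second bound and Cauchy–Schwarz to the second part. This gives
$$t_\gamma(f)\le2\varepsilon\int_{\gamma A}|f|^2+2\|K^\vee\|_1\int_{(\gamma A)^c}|f(y)|^2G(y^{-1}\gamma)\,dy .$$

If $E$ is compact and $A\supset EO$, then $(G1_{A^c})^\#\le G^\#1_{E^c}$. Summing over $\gamma$ and using (14), we get
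$$\sum_\gamma t_\gamma(f)\le\Big(2\varepsilon\rho_A+2\|K^\vee\|_1\frac{\rho_O}{|O|}\int_{E^c}G^\#\Big)\|f\|^2 .$$
Choose $E$, then $A$, then $\varepsilon$, so that the bracket is at most $a/2$. The last paragraph of Section 2 now gives the lower frame bound $a\varepsilon/2$, with $\alpha=\kappa/\varepsilon$. ∎
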